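\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ck}{\mathcal{C}^k}
\newcommand{\MCk}{\mathcal{MC}^k}
\newcommand{\Cinf}{\mathcal{C}^k_\infty}

\title{Higher-order chains and the vertices\\ of the $k$-additive core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-additive core of a game $v$ on $n$ players consists of the polynomials
of degree at most $k$ which dominate $v$ and agree with it on the empty and the
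grand coalitions. For $(k+1)$-monotone games, Grabisch and Miranda obtained up
to $n!/k!$ of its vertices. We introduce $k$-chains, families of coalitions
which attain the Sauer--Shelah bound and satisfy a parity condition, and prove
a Shapley--Ichiishi theorem for them. They give $2^{\Omega(n^k)}$ vertices, and
they give all the ways of selecting a vertex that are additive and respect null
players. For strictly monotone differences of order $k+1$, they exhaust the
vertices only when $k=1$ or $k\geq n-1$, and for fixed $k\geq2$ recognizing a
vertex is coNP-hard. Finally, for fixed $k$ the largest possible number of
vertices is $n^{(\frac{k+1}{2}+o(1))\binom nk}$, and it is reached to this
precision by $(k+1)$-monotone games.
\end{abstract}

\section{Introduction}
Let $v$ be a game on a set $N$ of $n$ players. Its \emph{core} is the polytope
of additive games which dominate $v$ and take the value $v(N)$ on $N$.
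Interpolating $v$ along a maximal chain of $2^N$ produces an additive game,
called a marginal vector. When $v$ is convex, the marginal vectors are exactly
the vertices of the core (Shapley \cite{sha}; see also Edmonds \cite{edm}), and
only for convex games do they all lie in the core (Ichiishi \cite{ich}). No core
has more than $n!$ vertices (Derks and Kuipers \cite{dk}).

Allowing the dominating game to be $k$-additive \cite{gra} leads to the
\emph{$k$-additive core} $\Ck(v)$. Grabisch and Miranda \cite{gm} asked what
becomes of the Shapley--Ichiishi theorem in this setting. They proved that if
$v$ is $(k+1)$-monotone, every strongly compatible order on the coalitions of at
most $k$ players induces a vertex of $\Ck(v)$. This yields at most $n!/k!$
vertices. They also listed all vertices for $k=n-1$, and left the range
$1<k<n-1$ open. They later gave an algorithm for the vertices of the
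$n$-additive monotone core \cite{mg}. Recent work of Grabisch and Tiwary
\cite{gt} treats the complexity of a different object, the classical core of a
$k$-additive game, and of the cones of $k$-additive $l$-monotone games. We know
of no larger general family of vertices of $\Ck(v)$ than that of \cite{gm}.

Three questions remain. What is the right analogue of a maximal chain? Can all
vertices be described? How many can there be?

Our answer to the first is the notion of a \emph{$k$-chain}. Interpolation on
any $k$-chain gives a vertex, and this needs only the differences of $v$ of order
exactly $k+1$ to be nonnegative, a condition which is also necessary (Theorem
\ref{th:main}). There are at least $2^{\frac12\binom{n-1}{k}}$ $k$-chains. The
family cannot be enlarged without giving up a basic property of marginal vectors:
every additive selection of a vertex which respects null players comes from a
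$k$-chain (Theorem \ref{th:char}).

The answer to the second question is negative. Other vertices appear throughout
the range $1<k<n-1$ (Theorem \ref{th:other}). Unless $\mathrm{NP}=\mathrm{coNP}$,
no efficiently verifiable description covers them all, even for infinitely
monotone games (Theorem \ref{th:hard}). As to the third, for fixed $k$ the
maximum number of vertices is
\[
n^{\left(\frac{k+1}{2}+o(1)\right)\binom nk}
\]
(Theorem \ref{th:count}), which extends the classical $n!=n^{(1+o(1))n}$. The
last two results hold as well for the monotone and the infinitely monotone
versions of the $k$-additive core.

Section \ref{sec:prel} fixes the notation and Section \ref{sec:chains} introduces
$k$-chains. Section \ref{sec:vert} studies the vertices they induce and those
they miss. Section \ref{sec:count} counts vertices.

\section{Preliminaries}\label{sec:prel}
Let $N:=\{1,\ldots,n\}$. We often omit the braces around small sets, and write
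$[A,B]:=\{X\mid A\subseteq X\subseteq B\}$. A coalition $X\subseteq N$ is
identified with its indicator vector $x\in\{0,1\}^n$, and $u_B(X):=\prod_{i\in
B}x_i$. Any $f:2^N\to\mathbb R$ has a unique expansion $f=\sum_Bm(B)u_B$, where
$m$ is the \emph{M\"obius transform} of $f$. We denote by $\V_k$ the span of the
$u_B$ with $|B|\leq k$. Its dimension is $D_k(n):=\sum_{j=0}^k\binom nj$. A
\emph{game} is a function $v:2^N\to\mathbb R$ with $v(\emptyset)=0$. We call it
\emph{$k$-additive} if $v\in\V_k$. Player $i$ is \emph{null} if $v$ does not
depend on $x_i$.

For disjoint $B,S\subseteq N$, put
\[
\Delta_Bf(S):=\sum_{L\subseteq B}(-1)^{|B\setminus L|}f(S\cup L)
=\sum_{K\in[B,B\cup S]}m(K).
\]
If $f\in\V_{|B|}$, this is $m(B)$ for every $S$. A game is \emph{monotone} if
$\Delta_Bv\geq0$ for $|B|=1$, \emph{$l$-monotone} if $\Delta_Bv\geq0$ for
$2\leq|B|\leq l$, and \emph{infinitely monotone} if $m(B)\geq0$ for $|B|\geq2$.
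These are equivalent to the usual definitions \cite{cj}, and 2-monotone games are
the convex ones. We say that $v$ is \emph{$l$-increasing} if $\Delta_Bv\geq0$ for
$|B|=l$ only, and \emph{strictly} so if all these inequalities are strict.

Unless stated otherwise, $1\leq k<n$. The \emph{$k$-additive core} of $v$ is
\[
\Ck(v):=\{\phi\in\V_k\mid\phi\geq v,\ \phi(\emptyset)=0,\ \phi(N)=v(N)\}.
\]
As in \cite{gm}, $\MCk(v)$ and $\Cinf(v)$ denote the sets of its monotone and of
its infinitely monotone elements. The \emph{tight family} of $\phi\in\Ck(v)$ is
$\T(\phi):=\{X\mid\phi(X)=v(X)\}$, and $\phi$ is a vertex if and only if no
nonzero element of $\V_k$ vanishes on $\T(\phi)$. Since $\Ck(v)$ contains no
line, each of its nonempty faces contains a vertex.

\begin{theorem}[\cite{sha,ich}]\label{th:sha}
A game is convex if and only if all its marginal vectors belong to
$\mathcal C^1(v)$. In that case they are exactly the vertices of
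$\mathcal C^1(v)$.
\end{theorem}

The next observation lets us pass from one core to another.

\begin{proposition}\label{prop:shift}
Let $\omega:=\sum_{1\leq|B|\leq k}u_B$, let $v$ be a game and let $\phi$ be a
$k$-additive game.
\begin{enumerate}
\item Suppose that the M\"obius transform of $\phi+M\omega$ is positive on all
sets of $1$ to $k$ players. Then $\phi$ is a vertex of $\Ck(v)$ if and only if
$\phi+M\omega$ is a vertex of any given one of $\Ck(v+M\omega)$,
$\MCk(v+M\omega)$, $\Cinf(v+M\omega)$.
\item If $v$ is $(k+1)$-increasing and $M$ is large, $v+M\omega$ is monotone and
$(k+1)$-monotone.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\Ck(v+M\omega)=\Ck(v)+M\omega$, and the three polyhedra coincide near
$\phi+M\omega$. For (ii), note that $\Delta_B\omega\geq1$ if $1\leq|B|\leq k$, and
$\Delta_B\omega=0$ if $|B|=k+1$.
\end{proof}

\section{Maximum families and $k$-chains}\label{sec:chains}
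The \emph{traces} of a family $\F\subseteq2^N$ on $B$ are the sets $X\cap B$,
$X\in\F$. The family \emph{shatters} $B$ if every subset of $B$ is a trace. By the
Sauer--Shelah lemma \cite{sau,she}, a family which shatters no $(k+1)$-set has at
most $D_k(n)$ members. We call such a family \emph{$k$-maximum} if it has exactly
$D_k(n)$ members; here any $k\geq0$ is allowed. The following facts are known
(see \cite{fw} for (i)--(iii) and \cite{smo} for (iv)). We recall the short
proofs.

\begin{proposition}\label{prop:max}
Let $\F$ be $k$-maximum.
\begin{enumerate}
\item For $i\in N$, the family $\F-i:=\{X\setminus i\mid X\in\F\}$ is $k$-maximum
on $N\setminus i$.
\item On each $(k+1)$-set $B$ exactly one trace $\pi(B)$ is missing, and $\F$
consists of all $X$ such that $X\cap B\neq\pi(B)$ for every such $B$.
\item For each $k$-set $B$ there is $S\subseteq N\setminus B$ with $[S,S\cup
B]\subseteq\F$.
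\item Every function on $\F$ is the restriction of a unique element of $\V_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
The case $k=0$ is trivial. Let $\F^i:=\{X\subseteq N\setminus i\mid X,X\cup
i\in\F\}$. Then $|\F|=|\F-i|+|\F^i|$, the family $\F-i$ shatters no $(k+1)$-set,
and $\F^i$ shatters no $k$-set. As $D_k(n)=D_k(n-1)+D_{k-1}(n-1)$, they are
respectively $k$-maximum and $(k-1)$-maximum. This proves (i), and repeating
$\F\mapsto\F^i$ for the players of $B$ proves (iii).

Deleting the players outside a $(k+1)$-set $B$ leaves $2^{k+1}-1$ traces. The
family described in (ii) contains $\F$ and shatters no $(k+1)$-set, so it equals
$\F$. Finally, the function
\begin{equation}\label{eq:chi}
\chi_B:=\prod_{i\in\pi(B)}x_i\prod_{i\in B\setminus\pi(B)}(1-x_i)
\ \in\ (-1)^{|B\setminus\pi(B)|}u_B+\V_k
\end{equation}
vanishes on $\F$. Hence any monomial of degree larger than $k$ agrees on $\F$ with
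a polynomial of smaller degree. So the restriction map $\V_k\to\mathbb R^\F$ is
onto, and the dimensions are equal.
\end{proof}

We write $v_\F$ for the element of $\V_k$ which agrees with $v$ on $\F$. To
evaluate it at a coalition $A$, we shall enlarge $\F$ so as to capture $A$. The
construction is a case of the usual lifting of maximum families \cite{rr}.

\begin{proposition}\label{prop:ext}
Let $\F$ be $k$-maximum, $0\leq k<n$, and let $A\subseteq N$. Some $(k+1)$-maximum
family $\F'$ contains $\F\cup\{A\}$.
\end{proposition}
\begin{proof}
We use induction on $n$. If $n=k+1$, take $\F'=2^N$. Otherwise pick $i\in N$, put
$\G:=\F-i$, and let $\G'$ be a $(k+1)$-maximum family on $N\setminus i$ containing
$\G\cup\{A\setminus i\}$. Define
\[
\F':=\{X\mid X\setminus i\in\G\}\cup\{X\mid X\setminus i\in\G',\ X\cap i=A\cap i\}.
\]
It contains $\F\cup\{A\}$ and has $|\G|+|\G'|=D_{k+1}(n)$ members. Suppose that it
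shatters a $(k+2)$-set $B$. If $i\notin B$, then $\G'$ shatters $B$. If $i\in B$,
the members with $X\cap i\neq A\cap i$ show that $\G$ shatters $B\setminus i$. Both
are impossible.
\end{proof}

We now come to the main definition. A \emph{$k$-chain} is a $k$-maximum family
which contains $\emptyset$ and $N$, and is such that
\[
|B\setminus\pi(B)|\text{ is odd for every $(k+1)$-set }B.
\]
If $|B\setminus\pi(B)|=1$ for every $B$, we speak of a \emph{Horn} $k$-chain.

\begin{example}
For $k=1$, the parity condition forbids two incomparable members, so 1-chains are
the maximal chains. The $(n-1)$-chains are the families $2^N\setminus\{B_0\}$ with
$B_0\neq\emptyset$ and $|N\setminus B_0|$ odd, which occur in \cite[Th.~4]{gm}.
\end{example}

\begin{example}
The 2-chains are the largest families in which no three members have traces $ab$,
$ac$, $bc$ on a triple $abc$. Up to the empty set, these are the regular vines of
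probability theory \cite{ttt}, whose number is $\frac{n!}{2}\,2^{\binom{n-2}{2}}$
\cite{mor}. For $n=4$ there are 24. Twelve are of the kind described in the next
example, and twelve are formed by the intervals of a linear order.
\end{example}

\begin{example}\label{ex:std}
Let $\F_0$ consist of the sets of fewer than $k$ players and of the sets
$K\cup\{1,\ldots,\min K\}$ with $|K|=k$. A set $X\neq N$ belongs to $\F_0$ if and
only if fewer than $k$ of its members exceed the least player outside $X$. Thus
$\F_0$ is a Horn $k$-chain, with $\pi(B)=B\setminus\min B$. Relabelling the players
gives $n!/k!$ distinct $k$-chains, which we call \emph{standard}. Their nonempty
members are the top elements of the achievable families of strongly compatible
orders \cite[Sec.~3]{gm}. The vertices of $\Ck(v)$ induced by these orders are
therefore the games $v_\F$ with $\F$ standard.
\end{example}

\begin{proposition}\label{prop:many}
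There are at least $2^{\frac12\binom{n-1}{k}}$ Horn $k$-chains.
\end{proposition}
\begin{proof}
Consider the pairs $(l,J)$ where $1\leq l\leq n/2$ and $J$ is a $(k-1)$-subset of
$\{2l+1,\ldots,n\}$. Their number is $\sum_l\binom{n-2l}{k-1}\geq
\frac12\binom{n-1}{k}$. Select any set of pairs, and for each selected pair replace
in $\F_0$
\[
X_{l,J}:=\{1,\ldots,2l-1\}\cup J\quad\text{by}\quad
Y_{l,J}:=\{1,\ldots,2l-2\}\cup\{2l\}\cup J.
\]
The $X_{l,J}$ are distinct members of $\F_0\setminus\{\emptyset,N\}$ and the
$Y_{l,J}$ are distinct nonmembers. So the size is unchanged, and different
selections give different families.

The equality $Y_{l,J}\cap B=B\setminus\min B$ holds only for
$B=B_{l,J}:=\{2l-1,2l\}\cup J$. On any other $(k+1)$-set the old missing trace is
thus still missing. For a selected pair, we claim that $B_{l,J}\setminus\{2l\}$ is
now missing on $B_{l,J}$. The only member of $\F_0$ with this trace is $X_{l,J}$,
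which was removed. If $Y_{l',J'}$ had this trace, it would not contain $2l$, so
$l'<l$. Then $J'$ would contain the $k$-set $\{2l-1\}\cup J$, which is impossible.
\end{proof}

\section{Vertices of $\Ck(v)$ induced by $k$-chains}\label{sec:vert}
\subsection{A remainder formula}
The error of interpolation on a maximum family is a signed sum of differences of
order $k+1$, one for each missing trace which the coalition displays.

\begin{proposition}\label{prop:rem}
Let $\F$ be $k$-maximum and let $A\subseteq N$. There are sets $S_B\subseteq
N\setminus B$, depending only on $\F$ and $A$, such that for every game $v$,
\begin{equation}\label{eq:rem}
v_\F(A)-v(A)=\sum_{\substack{|B|=k+1\\A\cap B=\pi(B)}}
(-1)^{|B\setminus\pi(B)|+1}\,\Delta_Bv(S_B).
\end{equation}
\end{proposition}
\begin{proof}
Take $\F'$ as in Prop.~\ref{prop:ext}. By Prop.~\ref{prop:max} (iii), for each
$(k+1)$-set $B$ it contains an interval $[S_B,S_B\cup B]$. Let $w\in\V_{k+1}$ agree
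with $v$ on $\F'$. The coefficient of $u_B$ in $w$ is
$\Delta_Bw(S_B)=\Delta_Bv(S_B)$. By (\ref{eq:chi}), the function
\[
w-\sum_{|B|=k+1}(-1)^{|B\setminus\pi(B)|}\Delta_Bv(S_B)\,\chi_B
\]
belongs to $\V_k$ and agrees with $v$ on $\F$, so it is $v_\F$. Evaluate it at $A$,
where $w(A)=v(A)$.
\end{proof}

\subsection{A Shapley--Ichiishi theorem for $k$-chains}
\begin{theorem}\label{th:main}
For a game $v$, the following are equivalent.
\begin{enumerate}
\item $v$ is $(k+1)$-increasing.
\item $v_\F$ is a vertex of $\Ck(v)$ for every $k$-chain $\F$.
\item $v_\F\in\Ck(v)$ for every standard $k$-chain $\F$.
\end{enumerate}
If $v$ is strictly $(k+1)$-increasing, then $\T(v_\F)=\F$ for every $k$-chain, so
that distinct $k$-chains give distinct vertices.
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii). For a $k$-chain all signs in (\ref{eq:rem}) are positive,
so $v_\F\geq v$. As $\emptyset,N\in\F$, we get $v_\F\in\Ck(v)$, and it is a vertex
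by Prop.~\ref{prop:max} (iv). If $A\notin\F$, the sum in (\ref{eq:rem}) is not
empty, by Prop.~\ref{prop:max} (ii). This proves the last assertion.

(ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i). Let $|B|=k+1$ and $S\subseteq N\setminus B$. Label the
players of $S$ first, then those of $B$, then the others. By Example \ref{ex:std},
$\F_0$ contains all of $[S,S\cup B]$ except $A:=S\cup(B\setminus\min B)$. Since
$\Delta_Bv_{\F_0}=0$,
\[
\Delta_Bv(S)=\Delta_B(v-v_{\F_0})(S)=v_{\F_0}(A)-v(A)\geq0.\qedhere
\]
\end{proof}

\begin{corollary}
Let $v$ be $(k+1)$-monotone and let $\F$ be a Horn $k$-chain. Then $v_\F$ is a
vertex of $\Cinf(v)$, and also of $\MCk(v)$ if $v$ is monotone.
\end{corollary}
\begin{proof}
On $\F$ we have $u_B=u_{\pi(B)}$ for $|B|=k+1$. Using this repeatedly, each
$L\subseteq N$ has a subset $K$ with $|K|\leq k$ and $u_L=u_K$ on $\F$. It is unique
by Prop.~\ref{prop:max} (iv). The sets $L$ leading to a given $K$ form the interval
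$[K,\overline K]$, where $\overline K$ is the intersection of the members of $\F$
containing $K$. So the coefficient of $u_K$ in $v_\F$ is $\Delta_Kv(\overline
K\setminus K)$. It is nonnegative for $|K|\geq2$, and also for $|K|=1$ if $v$ is
monotone. Thus the vertex $v_\F$ of $\Ck(v)$ lies in the smaller polyhedra, and is a
vertex of them.
\end{proof}

The intervals $[K,\overline K]$ generalize the achievable families of strongly
compatible orders. Orders that are merely compatible give further vertices of
$\Cinf(v)$ \cite[Th.~3]{gm}, which we do not consider.

\begin{remark}
In \cite[Th.~2]{gm} it is stated that $v$ must be $(k+1)$-monotone if $v_\prec\geq
v$ for all compatible orders $\prec$. Here $v_\prec$ arises by moving each $m(A)$ to
the $\prec$-largest subset $A^*$ of $A$ having $1$ to $k$ players. This direction
fails for $k\geq3$, as shown by $v=u_{12}+u_{13}+u_{23}-u_{123}$, which is not
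3-monotone. If $123^*=123$, clearly $v_\prec\geq v$. If $123^*=23$, compatibility
gives $12^*=2$, and $v_\prec-v\geq x_2(1-x_1)(1-x_3)$. If $123^*=3$, then
$13^*=23^*=3$, and $v_\prec-v\geq x_3(1-x_1)(1-x_2)$. The other cases are
symmetric. We do not use that statement.
\end{remark}

A marginal vector depends additively on the game and gives nothing to null players.
These two properties single out the $k$-chains.

\begin{theorem}\label{th:char}
Let $\Phi$ assign to each $(k+1)$-monotone game $v$ on $N$ a vertex $\Phi(v)$ of
$\Ck(v)$. The following are equivalent.
\begin{enumerate}
\item $\Phi(v+w)=\Phi(v)+\Phi(w)$ for all $v,w$, and every null player of $v$ is
null in $\Phi(v)$.
\item There is a $k$-chain $\F$ such that $\Phi(v)=v_\F$ for all $v$.
\end{enumerate}
The $k$-chain in {\rm(ii)} is unique.
\end{theorem}
\begin{proof}
(ii) $\Rightarrow$ (i). The map $v\mapsto v_\F$ is linear. If $i$ is null in $v$,
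interpolate $v$ on the $k$-maximum family $\F-i$ by a polynomial of degree at most
$k$ not involving $x_i$. It agrees with $v$ on $\F$, hence it is $v_\F$.

(i) $\Rightarrow$ (ii). The slack $\Phi(v)-v$ is nonnegative and additive in $v$.
Its zero set $\T_v$ therefore satisfies $\T_{v+w}=\T_v\cap\T_w$. Let $\F$ be a set
$\T_w$ of least cardinality. Then $\F\subseteq\T_v$ for all $v$. Moreover
$\emptyset,N\in\F$, and $|\F|\geq D_k(n)$ because $\Phi(w)$ is a vertex.

Let $|B|=k+1$. The function $g:=\Phi(u_B)-u_B$ is nonnegative, vanishes on $\F$, and
depends only on $X\cap B$. Since $\Delta_Bg(\emptyset)=-1$, we have $g(L)>0$ for
some $L\subseteq B$ with $|B\setminus L|$ odd. This $L$ is not a trace of $\F$ on
$B$. By the Sauer--Shelah lemma $\F$ is a $k$-chain, and $\Phi(v)=v_\F$ since
$\F\subseteq\T_v$.

Uniqueness follows from Th.~\ref{th:main} applied to $\sum_{|B|=k+1}u_B$.
\end{proof}

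\subsection{Other vertices}
For $k=n$ the only vertex is $v$. For $k<n$, we can say exactly when $k$-chains
account for all vertices.

\begin{theorem}\label{th:other}
Let $v$ be any strictly $(k+1)$-increasing game. Every vertex of $\Ck(v)$ is
induced by a $k$-chain if and only if $k=1$ or $k=n-1$.
\end{theorem}
\begin{proof}
The case $k=1$ is Th.~\ref{th:sha}. For $k=n-1$ (see also \cite[Th.~4]{gm}), the
slacks $g=\phi-v$ are the nonnegative functions which vanish at $\emptyset$ and $N$
and satisfy the single equation $\sum_X(-1)^{|N\setminus X|}g(X)=-m(N)<0$. At a
vertex, $g$ is nonzero at just one set $B_0$, and $|N\setminus B_0|$ is odd.

Let $2\leq k\leq n-2$. We show that every $(k+1)$-increasing game has a vertex whose
tight family shatters a $(k+1)$-set. By the last assertion of Th.~\ref{th:main},
this suffices.

Suppose first that $n=k+2$. The numbers $a_i:=m(N\setminus i)$ and $b_i:=a_i+m(N)$
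are differences of order $k+1$, hence nonnegative. Define $g$ by
\begin{align*}
g(N\setminus234)&=b_1,\\
g(N\setminus1j)&=a_j+b_1\quad(j=2,3,4),\\
g(N\setminus1j)&=a_j\quad(j\geq5),\\
g(N\setminus1)&=2b_1+b_2+a_3+a_4+\cdots+a_n,
\end{align*}
and by $g=0$ outside these $n+1$ exceptional sets. The M\"obius transform of $g$
equals $a_2-b_2=-m(N)$ at $N$, equals $b_2-a_2-b_1=-a_1$ at $N\setminus1$, and equals
$-a_j$ at $N\setminus j$ for $j\geq2$. Hence $\phi:=v+g$ lies in $\V_k$, and so in
$\Ck(v)$.

Let $p\in\V_k$ vanish outside the exceptional sets. Only $N\setminus234$ contains
player 1, so $\Delta_{N\setminus1}p(\{1\})=0$ gives $p(N\setminus234)=0$. Then
$\Delta_{N\setminus j}p(\emptyset)=0$ gives $p(N\setminus1j)=0$ for $j\geq2$, and
$\Delta_Np(\emptyset)=0$ gives $p(N\setminus1)=0$. Thus $\phi$ is a vertex. No two
exceptional sets differ by player 1 alone, so $\T(\phi)$ shatters $N\setminus1$.

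For $n>k+2$, let by induction $\phi_0$ be a suitable vertex for the restriction of
$v$ to $N\setminus n$. For large $M$, the game
\[
\phi_0+x_n\Big(v(N)-v(N\setminus n)+M\sum_{i<n}(1-x_i)\Big)
\]
belongs to $\Ck(v)$, as $k\geq2$. So the face of $\Ck(v)$ on which all members of
$\T(\phi_0)$ are tight is nonempty, and any of its vertices will do.
\end{proof}

\begin{remark}
For $n=k+2\geq4$, the vertex $v+g$ above is linear in $v$. The condition on null
players therefore cannot be dropped from Th.~\ref{th:char}.
\end{remark}

One might hope to reach all vertices with some more elaborate structure than
$k$-chains. Following Karp and Papadimitriou \cite{kp}, we ask of a description that
each vertex have a certificate of polynomial size, checkable in polynomial time. For
convex games and $k=1$, a permutation is such a certificate. The next theorem
excludes this for $k\geq2$, unless $\mathrm{NP}=\mathrm{coNP}$.

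\begin{theorem}\label{th:hard}
Fix $k\geq2$. Let a $(k+1)$-additive game $v$ with nonnegative M\"obius transform and
a $k$-additive game $\phi$ be given by their M\"obius transforms. It is coNP-hard to
decide whether $\phi$ is a vertex of $\Ck(v)$. The same is true for $\MCk(v)$ and
$\Cinf(v)$.
\end{theorem}
\begin{proof}
Given a graph $(W,E)$ and an independent set $I$ of size $t$, it is coNP-hard to
decide whether $I$ is of maximum size. Indeed, one may join $t$ new pairwise
nonadjacent nodes to all nodes of an arbitrary graph.

The players are the nodes, three further players $s,q,z$, and a set $Z$ of $k-2$
more. Put $y:=\sum_{i\in W}x_i$ and $e:=\sum_{ij\in E}x_ix_j$, and define
\[
v:=u_Z\,x_q(e+x_sy),\qquad
\phi:=u_Z\big[e+x_sy+x_z\big(|W|x_q-y+t(1-x_s)\big)\big].
\]
Then $\phi-v=u_Z\,g$, where
\[
g=\begin{cases}
(1-x_q)(e+x_sy)&\text{if }x_z=0,\\
|W|-y+t(1-x_s)&\text{if }x_z=1,\ x_q=1,\\
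e+(1-x_s)(t-y)&\text{if }x_z=1,\ x_q=0.
\end{cases}
\]
In particular $\phi(N)=v(N)$. The maximum of $y-e$ is the largest size of an
independent set. Hence $\phi\in\Ck(v)$ if and only if $I$ is of maximum size.

It remains to see that $\phi$ is then a vertex. Let $p\in\V_k$ vanish wherever $u_Zg$
does. Since it vanishes when $u_Z=0$, we can write $p=u_Z(p_0+x_zp_1)$, where $p_0$
and $p_1$ involve only the players of $W\cup\{s,q\}$ and have degrees at most 2 and
1. As $p_0$ vanishes when $x_q=1$, it is $1-x_q$ times an affine function of the
players of $W\cup s$. That function vanishes at $\emptyset$ and at the singletons, so
$p_0=0$. Next, $p_1$ vanishes at $\{s\}$, at $\{s,i\}$ for all $i\in W$, at $I$, and
at $W\cup\{s,q\}$. These points span affinely, so $p_1=0$.

For the other two cores, apply Prop.~\ref{prop:shift} (i) with $M=t+1$.
\end{proof}

\section{The number of vertices}\label{sec:count}
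Although the vertices cannot be described, their maximum number can be determined
on a logarithmic scale.

\begin{theorem}\label{th:count}
Fix $k\geq1$ and let $n\to\infty$.
\begin{enumerate}
\item For every game $v$, each of $\Ck(v)$, $\MCk(v)$, $\Cinf(v)$ has at most
$n^{(\frac{k+1}{2}+o(1))\binom nk}$ vertices.
\item There is a monotone and $(k+1)$-monotone game for which each of them has at
least $n^{(\frac{k+1}{2}-o(1))\binom nk}$ vertices.
\end{enumerate}
\end{theorem}

\subsection{The upper bound}
We use Maurey's sampling argument \cite{pis}.

\begin{proof}[Proof of Theorem \ref{th:count} (i)]
Let $d:=D_k(n)-1$. In M\"obius coordinates, each polyhedron lies in $\mathbb R^d$
and is defined by at most $(n+1)2^n\leq4^n$ constraints $a\cdot m\geq b$ or $a\cdot
m=b$, with $a\in\{0,1\}^d$. At a vertex, choose $d$ linearly independent tight rows
and let $c$ be their sum. The vertex is the unique minimizer of $c\cdot m$ on the
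polyhedron, so it suffices to count the possible vectors $c$.

Draw $s:=\lceil d/n\rceil$ of the $d$ rows uniformly and independently, and let $c'$
be $d/s$ times their sum. Each $c'_i$ has mean $c_i$ and variance at most $d^2/s\leq
nd$. So for some draw $\|c-c'\|_1\leq d\sqrt{nd}$. Rounding down coordinatewise gives
$\|c-\lfloor c'\rfloor\|_1\leq d\rho$, where $\rho:=\lceil\sqrt{nd}\,\rceil+1$. Over
all vertices, there are at most $4^{ns}\leq16^d$ possibilities for $c'$. The number of
integer vectors of $\ell_1$-norm at most $d\rho$ is at most
$2^d\binom{d\rho+d}{d}\leq(2e(\rho+1))^d$. Hence there are at most
$(32e(\rho+1))^d$ vertices. For fixed $k$, we have $d\sim\binom nk$ and
$\rho=O(n^{(k+1)/2})$.
\end{proof}

\subsection{Grids of coalitions}
For the lower bound, we arrange coalitions in large grids on which polynomials of
degree $k$ act as coordinates, in a triangular fashion. The systems $L_j$ below come
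from Lindstr\"om's method for coin weighing \cite{lin}. They produce large
coefficients. The systems $R_j$ serve to combine these coefficients into arbitrary
integers.

\begin{proposition}\label{prop:grid}
Fix $k\geq2$. For large $n$ there are positive integers $a,r,\Lambda,Q$ with
\[
r=n^{1-o(1)},\qquad\Lambda=n^{\frac{k-1}{2}-o(1)},\qquad Qr=(1-o(1))\tbinom nk,
\]
polynomials $p_{s,i}\in\V_k$ and coalitions $X_{s,y}$, for $1\leq s\leq Q$, $0\leq
i\leq r$ and $y\in\{0,\ldots,\Lambda\}^r$, such that:
\begin{enumerate}
\item $p_{s,i}(X_{s,y})=y_i$, where $y_0:=1$, and $p_{t,i}(X_{s,y})=0$ for $t>s$;
\item every $p_{s,i}$ vanishes at $\emptyset$ and at $N$;
\item every $X_{s,y}$ contains player $1$, does not contain player $2$, and contains
exactly $a$ of the players $3,\ldots,n$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Triangular systems.} Consider $k$-linear forms in vectors
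$\xi^1,\ldots,\xi^k$ of given lengths. A \emph{substitution} replaces each coordinate
of each $\xi^j$ by $0$ or by a coordinate of a new vector $\eta^j$. It maps $0/1$
vectors to $0/1$ vectors. A \emph{triangular system} is a list of \emph{terms}
$(A_s,E_s)$, each made of a form and a substitution, such that $A_t\circ E_s=0$ for
$t>s$. We call $A_s\circ E_s$ the \emph{diagonal form} of the term.

Forms and substitutions can be multiplied by the Kronecker product, which multiplies
the lengths of the $j$th vectors, and
\[
(A\otimes A')\circ(E\otimes E')=(A\circ E)\otimes(A'\circ E').
\]
It follows that all products of a term of one triangular system by a term of another,
ordered lexicographically, make a triangular system.

For $2\leq j\leq k$ we define two such systems. The vectors not displayed have length
one. They are left unchanged by the substitutions, and are understood as factors of
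every form. In $L_j$ we have $\xi^j=(\beta_0,\beta_1)$, and in $R_j$ we have
$\xi^1=(\alpha_0,\alpha_1)$ and $\xi^j=(\beta_0,\beta_1)$:
\[
L_j:\ \begin{array}{c|c}
\text{form}&\text{substitution}\\\hline
\beta_0&(\beta,\beta)\\
\beta_1-\beta_0&\text{identity}
\end{array}
\qquad
R_j:\ \begin{array}{c|c}
\text{form}&\text{substitution}\\\hline
\alpha_0\beta_0&(\alpha,0),\ (\beta,0)\\
\alpha_1\beta_1&(0,\alpha),\ (0,\beta)\\
\alpha_0\beta_1&(\alpha,\alpha),\ (\beta,\beta)\\
\alpha_0\beta_1-\alpha_1\beta_0&\text{identity}
\end{array}
\]
Both are triangular. For all terms but the last, the diagonal form is just a product
of $k$ scalar variables.

\emph{The product system.} Put
\[
\mu:=\lfloor\log_2(n/\log n)\rfloor,\quad b:=2^\mu,\quad g:=\lceil\sqrt\mu\,\rceil,
\quad h:=\mu-g,\quad r+1:=2^{\mu-(k-1)g}.
\]
Multiply $h$ copies of each $L_j$ and $g$ copies of each $R_j$. In the resulting
system $\xi^1$ has length $2^{(k-1)g}=b/(r+1)$, the other vectors have length $b$,
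and the number of terms is $(2^h4^g)^{k-1}=b^k/(r+1)$.

Consider a term which uses the last row in $e_j$ copies of $L_j$ and in $f_j$ copies
of $R_j$. Call it \emph{good} if $e_j\geq e_0:=\lceil h/2-h^{2/3}\rceil$ and $f_j\geq
g/5$ for all $j$. For a uniformly random term, $e_j$ and $f_j$ are binomial with
parameters $(h,\frac12)$ and $(g,\frac14)$. By Chebyshev's inequality, a proportion
$1-o(1)$ of the terms are good. The diagonal form of the term is
\[
\sum_{\kappa_2,\ldots,\kappa_k}\eta^1_{\kappa_2\ldots\kappa_k}
\prod_{j=2}^kc^j_{\kappa_j},\qquad
c^j_\kappa:=(-1)^{|\kappa|}\sum_{\lambda\in\{0,1\}^{e_j}}(-1)^{e_j-|\lambda|}\,
\eta^j_{\lambda,\bar\kappa},
\]
where $\kappa_j$ ranges over $\{0,1\}^{f_j}$ and $\bar\kappa$ is the complement of
$\kappa$.

Let the term be good. The sums $c^j_\kappa$ involve disjoint sets of variables, and
each has at least $2^{e_0-1}$ positive signs. For large $n$ we have $2^{f_j}\geq e_0$.
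So we can fix $0/1$ vectors $\eta^2,\ldots,\eta^k$ such that, for each $j$, the
numbers $c^j_\kappa$ include $1,2,4,\ldots,2^{e_0-1}$. The coefficients of $\eta^1$
then include every power of 2 up to
\[
\Lambda:=2^{(k-1)(e_0-1)}=n^{\frac{k-1}{2}-o(1)}.
\]
With $\eta^2,\ldots,\eta^k$ fixed, the diagonal form thus takes each value in
$\{0,\ldots,\Lambda\}$ at some $0/1$ vector $\eta^1$.

\emph{The coalitions.} Among the players $3,\ldots,n$ choose
$q:=\lfloor(n-2)/b\rfloor-k$ disjoint blocks of size $b$. This leaves at least
$a:=kb$ spare players. An index $s$ will be a pair formed by a set of $k$ blocks and a
good term $(A,E)$, these pairs being ordered lexicographically. Since $q\to\infty$ and
$qb\sim n$, their number $Q$ satisfies
\[
Q(r+1)=(1-o(1))\tbinom qkb^k=(1-o(1))\tbinom nk.
\]
Split the first of the $k$ blocks into equal groups numbered $0,\ldots,r$, in a way
that does not depend on the term. Let $p_{s,i}$ be $A$ applied to the variables of
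group $i$ and of the other $k-1$ blocks.

To define $X_{s,y}$, put on these $k-1$ blocks the images under $E$ of the fixed
vectors $\eta^2,\ldots,\eta^k$. On group $i$, put the image of a vector $\eta^1$ at
which the diagonal form equals $y_i$. Leave all other blocks empty, add spare players
to reach the size $a$, and add player 1. Then (iii) holds and $p_{s,i}(X_{s,y})=y_i$.

Let $t>s$. If $t$ has the same blocks as $s$, then $p_{t,i}(X_{s,y})=0$ by
triangularity. Otherwise one of the blocks of $t$ is disjoint from $X_{s,y}$, with the
same conclusion. This proves (i). Finally, $p_{s,i}$ is homogeneous, and a good term
has a Kronecker factor $\beta_1-\beta_0$, which vanishes on all-ones vectors. This
proves (ii).
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Theorem \ref{th:count} (ii)]
For $k=1$, the game $\sum_{|B|=2}u_B$ has $n!$ distinct nonnegative marginal vectors.
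Let $k\geq2$ and use Prop.~\ref{prop:grid}. The coalitions $X_{s,y}$ are pairwise
distinct by (i), and differ from $\emptyset$ and $N$ by (iii).

\emph{Step 1: a game with many tight families.} The Freudenthal triangulation
\cite{fre} of $[0,\Lambda]^r$ has $\Lambda^rr!$ simplices. Their vertex sets are
\[
\sigma=\{z+\mathbf e_{\tau(1)}+\cdots+\mathbf e_{\tau(l)}\mid0\leq l\leq r\},
\]
where $z\in\{0,\ldots,\Lambda-1\}^r$, $\tau$ is a permutation, and the $\mathbf e_i$
are the unit vectors. With $\delta:=y-z$, the function
\[
G_\sigma(y):=\sum_i\delta_i(\delta_i-1)+\sum_{i<j}
(\delta_{\tau(i)}-\delta_{\tau(j)})(\delta_{\tau(i)}-\delta_{\tau(j)}-1)
\]
is nonnegative on $\mathbb Z^r$ and vanishes there exactly on $\sigma$. We have
$G_\sigma=H+\ell_\sigma$, where $\ell_\sigma$ is affine and
$H(y):=\sum_iy_i^2+\sum_{i<j}(y_i-y_j)^2$ does not depend on $\sigma$.

Put $w(\emptyset)=w(N):=0$ and $w(X_{s,y}):=-M^sH(y)$. For a sequence of simplices
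$(\sigma_1,\ldots,\sigma_Q)$, let
\[
\T:=\{\emptyset,N\}\cup\{X_{s,y}\mid1\leq s\leq Q,\ y\in\sigma_s\}.
\]
On the $s$th grid, the combinations of $p_{s,0},\ldots,p_{s,r}$ are the affine
functions of $y$, and they vanish on the earlier grids. We may thus choose successively
such combinations $\phi_s$ so that $\phi_1+\cdots+\phi_s$ equals $w$ at $X_{s,y}$ for
all $y\in\sigma_s$. Then $\phi:=\sum_s\phi_s$ equals $w$ on $\T$. The same procedure
works for arbitrary values on $\T$, once the values at $\emptyset$ and $N$ have been
matched by a combination of $1$ and $x_1$. Hence
\begin{equation}\label{eq:onto}
\text{the restriction map }\V_k\to\mathbb R^\T\text{ is onto.}
\end{equation}

Let $M\to\infty$ with $n$ fixed. By induction on $s$, the coefficients of $\phi_s$ are
$M^s$ times those of $\ell_{\sigma_s}$, up to $O(M^{s-1})$. Therefore
\[
(\phi-w)(X_{s,y})=M^sG_{\sigma_s}(y)+O(M^{s-1}).
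\]
Fix $M$ so large that this is positive whenever $y\notin\sigma_s$, for every sequence
of simplices. On all remaining coalitions, give $w$ a value below those of all the
finitely many $\phi$. Each of the $(\Lambda^rr!)^Q$ families $\T$ is now the tight
family of an element of $\Ck(w)$.

\emph{Step 2: making the game $(k+1)$-increasing.} Write $n':=n-2$,
$t:=x_3+\cdots+x_n$ and $c:=a^2+2an'$, and consider the cubic polynomial
\[
\gamma:=t^2(n'-t)+2a(1-x_2)t^2+x_1(1-x_2)(a^2n'-ct)+(1-x_1)\big(t^2+(c+1)x_2t\big).
\]
If $x_1=1$ and $x_2=0$, it equals $(n'-t)(t-a)^2$. Otherwise its third term vanishes
and the other terms are nonnegative. So $\gamma\geq0$, and $\gamma$ vanishes at
$\emptyset$, at $N$ and at all $X_{s,y}$. For distinct $i,j,l\geq3$, its M\"obius
transform equals $-6$, $-2$, $-4a$ and $-1$ at $ijl$, $1ij$, $2ij$ and $12i$
respectively, so it is negative on all triples.

Consequently $\Gamma(X):=|X|^{k-2}\gamma(X)$ belongs to $\V_{k+1}$ and has a negative
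M\"obius transform on all $(k+1)$-sets. For large $L$, the game $v_0:=w-L\Gamma$ is
strictly $(k+1)$-increasing. Since $v_0\leq w$, with equality on every $\T$, each
$\phi$ of Step 1 belongs to $\Ck(v_0)$ and has the same tight family as before.

\emph{Step 3: from tight families to vertices.} Let $v$ be a game close enough to
$v_0$. It is still $(k+1)$-increasing. By (\ref{eq:onto}), a small correction of each
$\phi$ gives an element of $\Ck(v)$ with the same tight family $\T$. For $v$ to agree
with some element of $\V_k$ on $D_k(n)+1$ given coalitions is a nontrivial linear
condition on the game $v$. We choose $v$ outside these finitely many proper subspaces,
so that all tight families have at most $D_k(n)$ members.

Each $\T$ defines a nonempty face, and hence is contained in the tight family of a
vertex. One vertex accounts in this way for at most $2^{D_k(n)}$ families. The number
of vertices of $\Ck(v)$ is therefore at least
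\[
2^{-D_k(n)}(\Lambda^rr!)^Q\geq2^{-D_k(n)}(\Lambda r/e)^{Qr}
=n^{\left(\frac{k+1}{2}-o(1)\right)\binom nk}.
\]
By Prop.~\ref{prop:shift}, adding a large multiple of $\omega$ makes $v$ monotone and
$(k+1)$-monotone, and turns all these vertices into vertices of the three cores.
\end{proof}

\begin{remark}
For $k=2$, Theorems \ref{th:main} and \ref{th:count} show that every strictly
3-increasing game has at least $\frac{n!}{2}\,2^{\binom{n-2}{2}}$ vertices, and that
the maximum is $n^{(3/4+o(1))n^2}$. We have not determined the least number of vertices
among strictly $(k+1)$-increasing games, nor the asymptotic number of $k$-chains for
$k\geq3$.
\end{remark}

\end{document}
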